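\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainth}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\B{\mathcal{B}}

\title{A short reduction of the linearity conjecture\\ to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linearity conjecture predicts that every small minimal $k$-blocking set in
$\PG(n,q)$, $q=p^t$, is a linear set. For blocking sets with exponent $e$, Van de
Voorde reduced the conjecture to a single dimension $n\geq 2k$ when $p^e\geq 7$, and
to the case $k=1$ when $p^e\geq t/e+11$. We give a short, self-contained proof of one
statement containing both reductions: if the conjecture holds over $\F_q$ for one pair
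$(k,n)$, then it holds over $\F_q$ for every pair and every exponent with $p^e\geq 7$.
\end{abstract}

\section{Introduction and preliminaries}

Let $q=p^t$ with $p$ prime, and let $V=\F_q^{n+1}$. We identify a subspace of
$\PG(n,q)$ with the corresponding subspace of $V$, so that a point is also an additive
group of order $q$. A $k$-space has projective dimension $k$.

For $1\leq k<n$, a point set $B$ is a {\em $k$-blocking set} if no $(n-k)$-space is
disjoint from it. It is {\em minimal} if it is minimal under inclusion, and {\em small}
if $|B|<3(q^k+1)/2$. The {\em exponent} of a small minimal $k$-blocking set is the
largest $e$ such that each $(n-k)$-space contains $1$ mod $p^e$ of its points;
Sz\H{o}nyi and Weiner \cite{SW} showed that $e\geq 1$. A {\em secant} is a line with at
least two points of $B$.

For $U\subseteq V$, write $\B(U)=\{\langle u\rangle_{\F_q}:u\in U,\ u\neq0\}$. If $U$
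is a vector space over a subfield $\F_r$, then $\B(U)$ is called {\em $\F_r$-linear}. A
set is {\em linear} if it is $\F_r$-linear for some $r$, that is, if it comes from an
additive subgroup of $V$.

\begin{remark}\label{rem}
A subgroup $U$ of $V$ with $|U|>q^k$ meets every $(n-k)$-space non-trivially. So if
$\B(U)$ is contained in a minimal $k$-blocking set $B$, then $B=\B(U)$.
\end{remark}

The {\em linearity conjecture}, formulated in \cite{Sz08}, asserts that every small
minimal $k$-blocking set is linear. The work closest to ours is the following.
\begin{itemize}
\item Lavrauw, Storme and Van de Voorde \cite{LSV} passed from $k=1$ to arbitrary $k$
for $q=p^3$, $p\geq7$.
\item Van de Voorde \cite{VdV} proved the two reductions mentioned in the abstract,
for arbitrary $t$.
\item Sziklai and Van de Voorde \cite{SV} used related methods for $1$-blocking sets
with a large span.
\item The planar conjecture is the subject of a recent preprint of Sziklai
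\cite{Sz26}, and the preprint \cite{Split} announces a reduction to the plane for odd
$q$. We have seen only excerpts of these two papers, and use neither.
\end{itemize}

We prove the following, in every characteristic and without extending the field.

\begin{mainth}
Suppose that, for one pair $(j,m)$ with $1\leq j<m$, all small minimal $j$-blocking
sets in $\PG(m,q)$ are linear. Then, for all $n>k\geq1$, every small minimal
$k$-blocking set in $\PG(n,q)$ with exponent $e$, $p^e\geq7$, is $\F_{p^e}$-linear.
\end{mainth}

Taking $(j,m)=(k,n^*)$ gives Main Theorem~1 of \cite{VdV}, with $n^*\geq 2k$ relaxed to
$n^*>k$. Taking $(j,m)=(1,n)$ gives Main Theorem~2 of \cite{VdV}, with
$p^e\geq t/e+11$ relaxed to $p^e\geq7$. The choice $(j,m)=(1,2)$ improves Corollary~1
of that paper in the same way.

\begin{corollary}
If the linearity conjecture holds in $\PG(2,q)$, then it holds for all small minimal
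$k$-blocking sets in $\PG(n,q)$ with exponent $e$, $p^e\geq7$.
\end{corollary}

From \cite{LSV,VdV} we take the plan of collecting the sublines of $B$ through one
point, the use of projections, and the distinction between small and large subspaces.
The sublines give a set $S$ of vectors, and we obtain a subspace from $S$ by two
different arguments. For $k=1$, we compare the projections onto a plane whose centres
lie in one fixed tangent space (Section~\ref{one}). For general $k$, a single count
shows that $S$ is nearly invariant under translation by its own elements, and then
$S+S$ is the subspace we want (Section~\ref{general}). There is no induction on $n$ or
$k$. The results on blocking sets from \cite{SW,Sz08} and the theorem on intersections
with sublines from \cite{LV}, on which \cite{VdV} rests, are not needed.

\section{Previous results}

The two statements in this section are essentially known. We include their short
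proofs, so that the paper depends on no outside result. The first is the additive case
of the direction theorem of R\'edei \cite{Redei}, Blokhuis, Ball, Brouwer, Storme and
Sz\H{o}nyi \cite{BBBSS}, and Ball \cite{Ball}; see also \cite{DV}. The proof follows
their polynomial method.

\begin{theorem}\label{dir}
Let $A$ be a subgroup of $\F_q^2$ of order $q$, let $N=|\B(A)|$, and let $s$ be the
least value of $|A\cap P|$ for $P\in\B(A)$. Then $\F_s$ is a subfield of $\F_q$ and $A$
is an $\F_s$-subspace. If $s<q$, then $N\geq q/s+1$.
\end{theorem}

\begin{proof}
We may assume that $s<q$, so $2\leq N\leq(q-1)/(s-1)<2q/s$. The coefficient of $X^i$ in
$\prod_{(a,b)\in A}(X-aY-bZ)$ is a form of degree $q-i$ in $Y,Z$. The product
specialises to $X^q-X$ whenever the kernel of $(a,b)\mapsto aY+bZ$ is one of the
$q+1-N$ points outside $\B(A)$. Hence this coefficient is identically zero for
$N\leq i<q$.

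Let $|A\cap P|=s$, let $\psi$ be a linear form with kernel $P$, and put
$f=\prod_{c\in\psi(A)}(X-c)$, an additive polynomial of degree $q/s$. At $\psi$ the
product above specialises to $f^s$. So $g=f^s-X^q+X$ has degree less than $N$. It is
non-zero and divisible by $f$, whence $N>q/s$. As $g$ is additive, its degree is a
power of $p$, which must be $q/s$. Thus $f^s-cf=X^q-X$ for some $c\neq0$. The lowest
term of $f$ whose exponent is not a power of $s$ could not cancel in this equation, so
there is no such term. Therefore $\F_s$ is a subfield, $\psi(A)$ is an $\F_s$-space,
and $A+P$ is an $\F_s$-hyperplane of $\F_q^2$.

If $s=p$ we are done, so let $s\geq4$. The $N_1$ points with $|A\cap P|=s$ give distinct
$\F_s$-hyperplanes containing the $\F_s$-span $A'$ of $A$, so $(s-1)N_1<q^2/|A'|$. From
$(s-1)N_1+(2s-1)(N-N_1)<q$ and $N>q/s$ we get $(s-1)N_1>q(1-1/s)^2>q/2$. Hence
$|A'|<2q$, and $A'=A$.
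\end{proof}

Fix a power $p_0\geq7$ of $p$. We call a $k$-blocking set $B$ {\em admissible} if
$|B|\leq2q^k$ and every $(n-k)$-space meets $B$ in $1$ mod $p_0$ points. The sets in
the conclusion of the Main Theorem are admissible for $p_0=p^e$. Versions of the next
lemma appear in \cite{SW,LSV,VdV}. We use the following fact, in which $L$ is a point
or a line:
\begin{equation}\label{frac}
\text{a point outside $L$ lies in less than a fraction $q^{-k}$ of the $(n-k)$-spaces on $L$.}
\end{equation}
Indeed, the fraction is $(q^{n-k-i}-1)/(q^{n-i}-1)$, where $i=\dim L$.

\begin{lemma}\label{basic}
Let $B$ be an admissible $k$-blocking set in $\PG(n,q)$.
\begin{itemize}
\item[(i)] Every point or line $L$ meeting $B$ lies in an $(n-k)$-space $\Pi$ with
$B\cap\Pi=B\cap L$. In particular, $B$ is minimal.
\item[(ii)] Every subspace meeting $B$ contains $1$ mod $p_0$ points of $B$.
\item[(iii)] For $1\leq i\leq k$, an $(n-k+i)$-space contains fewer than $1.2q^i$ or
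more than $6.8q^i$ points of $B$. In particular, $|B|<1.2q^k$, and $B$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{frac}, some $(n-k)$-space $\Pi$ on $L$ contains at most one point of
$B\setminus L$. So no line has exactly two points of $B$, as it would lie in an
$(n-k)$-space with two or three. But a point of $B\cap\Pi$ outside $L$ would span such
a line with a point of $B\cap L$.

(ii) For lines this follows from (i). For a larger subspace, count along the lines
through one of its points in $B$.

(iii) Let $\Sigma$ be the space and put $\mu=|B\cap\Sigma|/q^i$. Let $X$ be the number
of points of $B$ in the kernel of a uniformly random linear map $\Sigma\to\F_q^i$. The
kernel contains an $(n-k)$-space, so $X=1$ or $X\geq8$. Since $\mathbb{E}X=\mu$ and
$\mathbb{E}X(X-1)\leq\mu^2$, we have
\[
0\leq\mathbb{E}(X-1)(X-8)\leq\mu^2-8\mu+8<(\mu-1.2)(\mu-6.8).\qedhere
\]
\end{proof}

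\section{On the shortest secants to a blocking set}

We begin with the secants to a linear set.

\begin{lemma}\label{sec}
Let $U$ be an $\F_r$-subspace of $V$ and let $M$ be a secant to $\B(U)$. Either
$|U\cap M|=r^2$ and $M$ has $r+1$ points of $\B(U)$, or $M$ has at least $r^2+1$ points
of $\B(U)$.
\end{lemma}

\begin{proof}
Suppose that $|U\cap Q|\geq r^2$ for some point $Q$ of $M$. For $y\in U\cap M$ outside
$Q$, the vectors of $y+(U\cap Q)$ span at least $r^2$ further points. If there is no
such $Q$, the number of points is $(|U\cap M|-1)/(r-1)$.
\end{proof}

From now on, $B$ is an admissible $k$-blocking set and $r+1$ is the least number of
points of $B$ on a secant. Then $r\geq p_0\geq7$. Secants with $r+1$ points are called
{\em short}. If $r=q$, then $B$ is a subspace and hence $\F_q$-linear, so we assume
that $r<q$. Fix a point $P=\langle x\rangle\in B$ on a short secant $L$.

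We will see that $\F_r$ is a subfield of $\F_q$. Whenever this is known, we define
$S=S(B,x)$ to be the union of all two-dimensional $\F_r$-subspaces $W$ containing $x$
such that $\B(W)=B\cap M$ for a short secant $M$. The secant $M$ determines $W$, and we
write $W=W_M$. Indeed, if $W=\F_rx+\F_ry$, any other candidate is $\F_rx+\F_r\lambda y$
for some $\lambda$, and $\langle x+\lambda y\rangle\in\B(W)$ forces $\lambda\in\F_r$.
Thus $S$ is closed under multiplication by $\F_r$, we have $\B(S)\subseteq B$, and
{\em each point contains at most $r-1$ non-zero vectors of $S$}.

The next lemma is how we will recognise points of $B$. It plays the role that unique
reducibility plays in \cite{SV}.

\begin{lemma}\label{close}
Let $u\neq0$. If $z+u\in S$ for at least $(r-1)q^k/4$ vectors $z\in S$, then
$\langle u\rangle\in B$.
\end{lemma}

\begin{proof}
Suppose that $R=\langle u\rangle\notin B$. For each such $z$, the vectors $z$ and $z+u$
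span distinct points of $B$ collinear with $R$. So at least $q^k/4$ points of $B$ lie
on secants through $R$. Secants have at least $8$ points, so at most
$|B|-\frac78\cdot\frac14q^k<q^k$ lines through $R$ meet $B$. By \eqref{frac}, some
$(n-k)$-space on $R$ contains none of these lines. It misses $B$, a contradiction.
\end{proof}

For $k=1$, our goal is the following property:
\begin{itemize}
\item[$(*)$] $\F_r$ is a subfield of $\F_q$, $B=\B(U)$ for an $\F_r$-subspace
$U\supseteq S$ of order $rq$, and
\[
|S|+|B|\geq rq+r^2+r+1.
\]
\end{itemize}
We first check it for linear sets in the plane. Some care is needed, because a linear
set is not given to us over the right subfield; compare \cite{CMP}.

\begin{lemma}\label{plane}
If $B$ is an admissible linear $1$-blocking set in $\PG(2,q)$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Write $B=\B(U_0)$ for a group $U_0$. Then $|U_0|>|B|>q$, and by Remark~\ref{rem} we may
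take $|U_0|=pq$. Call a point $Q$ {\em light} if $|U_0\cap Q|=p$. Light points exist,
since $(p^2-1)|B|>pq$. Among the secants containing a light point, choose $M$ with
$|U_0\cap M|=ps$ least, and let $Q\in M$ be light. Take a subgroup of index $p$ in
$U_0\cap M$ not containing $U_0\cap Q$. Its complement in $U_0\cap M$ has size
divisible by $p$. The point $Q$ contributes $p-1$ vectors to this complement, while a
point that is not light contributes a multiple of $p$. So $M$ has a second light point
$Q'$.

Apply Theorem~\ref{dir} to $(U_0+Q)/Q$ in $V/Q$ and to $(U_0+Q')/Q'$ in $V/Q'$. By the
choice of $M$, the least intersection size is $s$ in both cases. So $U_0+Q$ and
$U_0+Q'$ are $\F_s$-subspaces of order $q^2$. Their sum $U_0+M$ has order $q^3/s$, so
\[
U=(U_0+Q)\cap(U_0+Q')
\]
is an $\F_s$-subspace of order $sq$ containing $U_0$. If $R\in\B(U)$, the image of $U$
in $V/R$ has order at most $q$, so some line through $R$ has no other point of $\B(U)$.
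This line meets $B\subseteq\B(U)$, so $R\in B$. Hence $B=\B(U)$. From $U+M=U_0+M$ we
get $|U\cap M|=s^2$, and Lemma~\ref{sec} shows that $s=r$.

Multiply $U$ by a scalar so that $x\in U$. By Lemma~\ref{sec}, $W_M=U\cap M$ for every
short secant $M$ through $P$. So $S\subseteq U$ and $U\cap P=\F_rx$. Let $P$ lie on
$N_1$ short secants and $N_2$ other secants. Theorem~\ref{dir}, applied to $(U+P)/P$,
gives $N_1+N_2\geq q/r+1$. Now add $|S|=r+(r^2-r)N_1$ to $|B|\geq1+rN_1+r^2N_2$.
\end{proof}

\section{The proof for $1$-blocking sets}\label{one}

We work under the following hypothesis, which will be derived from that of the Main
Theorem at the end of the paper.
\begin{itemize}
\item[(H)] Every admissible $1$-blocking set in $\PG(2,q)$ is linear.
\end{itemize}

A projection may merge several secants through $P$ into one line. We therefore use a
family of projections that all keep the same secants short.

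\begin{lemma}\label{lift}
Assume {\rm(H)}. If $B$ is an admissible $1$-blocking set in $\PG(n,q)$, then $(*)$
holds.
\end{lemma}

\begin{proof}
Take a hyperplane $\Pi$ on $L$ with $B\cap\Pi=B\cap L$, and a hyperplane $T$ of $\Pi$
with $T\cap L=P$. Then $B\cap T=\{P\}$. Let $T$ be the common kernel of the linear
forms $\beta$ and $\gamma$. For each linear form $\alpha$ with $\alpha(x)=1$, put
\[
\varphi_\alpha=(\alpha,\beta,\gamma):V\to\F_q^3 .
\]
This map is onto and its kernel misses $B$. Let $C_\alpha$ be the image of $B$ in
$\PG(2,q)$. By Lemma~\ref{basic}(ii), each fibre of $B\to C_\alpha$ has $1$ mod $p_0$
points, so $C_\alpha$ is admissible. The fibre over $P_0=\langle(1,0,0)\rangle$ is
$\{P\}$, and the lines through $P_0$ correspond to the hyperplanes on $T$. A secant
joining points of different fibres is mapped injectively, so every secant to $C_\alpha$
has at least $r+1$ points.

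Call a hyperplane $K\supset T$ {\em good} if $B\cap K=B\cap M$ for a short secant $M$.
This notion does not involve $\alpha$. We claim that $K$ is good if and only if
$\varphi_\alpha(K)$ has exactly $r+1$ points of $C_\alpha$. If $K$ is good, then $M$
passes through $P$ and is mapped injectively, which gives one direction. Conversely,
suppose that $B\cap K$ consists of $r+1$ fibres. A secant joining two of them meets
each of them exactly once, so it is short and passes through $P$. Let $M$ be such a
secant. Any point of $B\cap K$ lies in a different fibre from some point $Q\neq P$ of
$B\cap M$, and hence lies on $PQ=M$. This proves the claim.

As $\Pi$ is good, the short secants to $C_\alpha$ have $r+1$ points, and $P_0$ is on
one of them. By (H) and Lemma~\ref{plane}, $\F_r$ is a subfield and $(*)$ holds for
$C_\alpha$ and the vector $(1,0,0)$, with a subspace $U_\alpha$. By Lemma~\ref{sec},
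$U_\alpha\cap P_0=\F_r(1,0,0)$. If $M$ is the secant in a good hyperplane $K$, then
$W_M$ exists: it is the preimage in $M$ of $U_\alpha\cap\varphi_\alpha(K)$. Let
$S'\subseteq S$ be the union of these spaces $W_M$, and let $U$ be its $\F_r$-span. For
{\em every} $\alpha$ we have
\[
\varphi_\alpha(S')=S(C_\alpha,(1,0,0)),\qquad\text{and so}\qquad
\varphi_\alpha(U)\subseteq U_\alpha .
\]
If $w\in U\cap T$, it follows that $\alpha(w)\in\F_r$ for every $\alpha$ with
$\alpha(x)=1$. Since $r<q$, this forces $w\in\F_rx$. Thus $\varphi_\alpha$ is injective
on $U$, and $|U|\leq rq$.

The inequality in $(*)$ for $C_\alpha$ gives $|S'|+|B|\geq rq+r^2+r+1$. In particular,
$|S'|>(r-1.2)q$, so $|U|=rq$. For $u\in U$, the number of $z\in S'$ with $z+u\in S'$ is
at least $2|S'|-|U|>(r-2.4)q>(r-1)q/4$. By Lemma~\ref{close} and Remark~\ref{rem},
$B=\B(U)$. Finally, $S\subseteq U$ by Lemma~\ref{sec}.
\end{proof}

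\section{The proof of the Main Theorem}\label{general}

Now let $k$ be arbitrary. For $u\in V$, let $d(u)$ be the number of $z\in S$ with
$z+u\notin S$.

\begin{lemma}\label{count}
Assume {\rm(H)}. Then $\F_r$ is a subfield of $\F_q$, $|S|>\frac34(r-1)q^k$, and
$d(y)<|S|/3$ for every $y\in S$.
\end{lemma}

\begin{proof}
Let $M$ be any short secant through $P$, and let $\Pi$ be an $(n-k)$-space on $M$ with
$B\cap\Pi=B\cap M$. The $(n-k+1)$-spaces $\Sigma$ on $\Pi$ partition the complement of
$\Pi$, and their number is $\theta=(q^k-1)/(q-1)\geq q^{k-1}$. Let $b_\Sigma$ be the
number of points of $B$ in $\Sigma\setminus\Pi$. Call $\Sigma$ {\em small} if
$|B\cap\Sigma|<1.2q$, and {\em large} otherwise. By Lemma~\ref{basic}(iii), a large
space has $b_\Sigma>6.8q-r-1$, while $\sum b_\Sigma<1.2q\theta$. So small spaces exist.

For small $\Sigma$, the set $B\cap\Sigma$ is an admissible $1$-blocking set in
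$\Sigma$, with short secant $M$. By Lemma~\ref{lift}, $\F_r$ is a subfield, $W_M$
exists, and $S(B\cap\Sigma,x)=S\cap\Sigma$ lies in a group $U_\Sigma$ of order $rq$. As
$q\geq r^2$, large spaces have $b_\Sigma>6q$, so fewer than $\theta/5$ spaces are
large.

Note that $S\cap\Pi=W_M$. Fix $y\in W_M$. Let $s_\Sigma$ be the number of vectors $z$
of $S$ in $\Sigma\setminus\Pi$, and let $d_\Sigma$ be the number of these with
$z+y\notin S$. Then
\[
|S|=r^2+\sum s_\Sigma,\qquad d(y)=\sum d_\Sigma,\qquad
d_\Sigma\leq s_\Sigma\leq(r-1)b_\Sigma .
\]
For small $\Sigma$, the inequality in $(*)$ reads $s_\Sigma+b_\Sigma\geq rq$. This has
three consequences. First, $s_\Sigma>(r-1.2)q$, so
$|S|>\frac45(r-1.2)q^k>\frac34(r-1)q^k$. Second, $b_\Sigma\geq q$. Third, since
translation by $y$ preserves $U_\Sigma$, we have
$d_\Sigma\leq|U_\Sigma\setminus S|\leq b_\Sigma$. Using $r\geq7$, we obtain
\begin{align*}
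s_\Sigma-3d_\Sigma&\geq rq-4b_\Sigma\geq(r-4)(6q-5b_\Sigma)
 &&\text{for small $\Sigma$,}\\
s_\Sigma-3d_\Sigma&\geq-2(r-1)b_\Sigma\geq-4(r-4)b_\Sigma\geq(r-4)(6q-5b_\Sigma)
 &&\text{for large $\Sigma$.}
\end{align*}
(In the first line, the last two expressions differ by $(5r-24)(b_\Sigma-q)$.) Summing
over all $\Sigma$ gives
\[
|S|-3d(y)\geq(r-4)(6q^k-5|B|)>0 .
\]
Every $y\in S$ lies in some $W_M$, so the lemma follows.
\end{proof}

The step from near invariance to a subgroup is a standard one in additive
combinatorics, in the spirit of Freiman \cite{Fr} and Fournier \cite{Fo}.

\medskip\noindent{\bf Proof of the Main Theorem.}
Let $B$ be a small minimal $k$-blocking set with exponent $e$, and take
$p_0=p^e\geq7$. Since secants have at least $p_0+1$ points, $p_0$ divides $q$.

We first verify (H). Let $C$ be an admissible $1$-blocking set in a plane $\pi$ of
$\PG(m,q)$. Let $D$ be the cone with base $C$ whose vertex is a $(j-2)$-space $Z$ skew
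to $\pi$ (so $D=C$ if $j=1$). Then $|D|<1.2q^j+q^{j-1}\leq2q^j$. An $(m-j)$-space meets
$\langle Z,\pi\rangle$ in a subspace $Y$ of dimension at least one. If $Y$ meets $Z$,
then $|D\cap Y|\equiv1$ mod $q$. Otherwise $Y$ projects from $Z$ bijectively onto a
line of $\pi$ or onto $\pi$, and $|D\cap Y|\equiv1$ mod $p_0$. So $D$ is an admissible
$j$-blocking set. By Lemma~\ref{basic} it is small and minimal, hence linear.
Therefore $C=D\cap\pi$ is linear too.

If $r=q$, then $B$ is $\F_q$-linear. Otherwise we may use Lemma~\ref{count}. Put
$U=S+S$, which equals $S-S$ and contains $S$. The function $d$ satisfies
$d(u+v)\leq d(u)+d(v)$: if $z\in S$ and $z+u+v\notin S$, then one of the two steps
leaves $S$. So if $w$ is a sum of three elements of $S$, then $d(w)<|S|$, which means
that $w\in S-S$. Thus $U+S\subseteq U$, and $U$ is an $\F_r$-subspace.

For $u\in U$ we have $d(u)<2|S|/3$. So $z+u\in S$ for more than $|S|/3>(r-1)q^k/4$
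vectors $z\in S$, and Lemma~\ref{close} gives $\B(U)\subseteq B$. As
$|U|\geq|S|>q^k$, Remark~\ref{rem} shows that $B=\B(U)$.

In both cases $B$ is $\F_r$-linear, so every $(n-k)$-space meets it in $1$ mod $r$
points. Hence $r\leq p^e$. Since also $r\geq p_0$, we conclude that $r=p^e$.
\qed

\end{document}
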